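\documentclass[a4paper,10pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pw}{\mathbf{pw}}
\newcommand{\cl}{\mathrm{cl}}

\title{Computing pathwidth of semi-complete digraphs via one greedy matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pilipczuk~\cite{Pil} proved that in a semi-complete digraph one can efficiently find a degree tangle, a matching tangle, or a path decomposition of small width, and thereby obtained a constant-factor approximation of pathwidth. We give a short, self-contained proof of this theorem. All the bags are read off from a single greedy matching, so neither maximum matchings nor alternating paths are needed. The argument yields width $5k$ in $O(n^2)$ time, where the original yields width $7k$ in $O(kn^2)$ time. As a supplement, we show that the same preliminary lemmas lead to a simple exact algorithm running in $2^{O(k)}n^2$ time, improving on the $2^{O(k\log k)}n^2$ bound of~\cite{Pil}.
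\end{abstract}

\section{Introduction}

{\bf Pathwidth of semi-complete digraphs.} Many algorithms on graphs begin by finding either a decomposition of small width or an obstacle that rules one out. For topological containment in tournaments, and more generally in semi-complete digraphs, Fradkin and Seymour~\cite{FS} showed that the appropriate width measure is directed pathwidth. Their approximation algorithm gives width $O(k^2)$ on digraphs of pathwidth at most $k$, and runs in polynomial time for each fixed $k$. Fomin and Pilipczuk~\cite{FP13} made it fixed-parameter tractable.

Pilipczuk~\cite{Pil} then discovered that outdegrees nearly determine the decomposition. He introduced two obstacles, {\em degree tangles} and {\em matching tangles}, and proved the following~\cite[Section~5.2]{Pil}. Given a semi-complete digraph on $n$ vertices and integers $k$ and $\ell\geq 5k$, one can find in $O(kn^2)$ time an $(\ell+2,k)$-degree tangle, a $(k+1,k)$-matching tangle, or a path decomposition of width at most $\ell+2k$; either tangle certifies that the pathwidth exceeds $k$. This is the central theorem of~\cite{Pil}: it gives a $7$-approximation, and the containment algorithms of that paper rest on it.

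\vskip 0.15cm

\noindent{\bf Earlier proofs.} The proof in~\cite{Pil} slides a window along the outdegree ordering. At each position, the arcs that pass forward over the window form a bipartite graph, and the window is supplemented with a vertex cover of this graph. The difficulty is to make the covers at different positions fit together. Pilipczuk takes the vertices saturated by every maximum matching. Three lemmas on alternating paths then show that these sets are vertex covers, that they change monotonically, and that they can be updated quickly. The resulting chain of separations is finally turned into a decomposition. The same difficulty appears in Razgon's proof that the pathwidth of an undirected graph is at most twice its matching width~\cite{Raz}, which works with minimum vertex covers of the cuts of an ordering.

The journal version~\cite{FP19} keeps the scheme of~\cite{Pil} and lowers the ratio to $6$. Kitsunai, Kobayashi, and Tamaki~\cite{KKT} use Pilipczuk's theorem in their study of almost semi-complete digraphs, and sharpen the lower bound given by a degree tangle.\footnote{The ratio in~\cite{FP19} and the sharpened bound in~\cite{KKT} are quoted from memory. None of our proofs relies on them.} They also give an exact algorithm, whose running time on semi-complete digraphs is $(2k+1)^{2k}n^{O(1)}$. The exact algorithm of~\cite{Pil} runs in $2^{O(k\log k)}n^2$ time.

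\vskip 0.15cm

\noindent{\bf Our results and techniques.} We prove Pilipczuk's theorem for all $\ell\geq 3k$ and with running time $O(n^2)$; see Theorem~\ref{thm:approx}. The proof never has to reconcile different vertex covers. Place every vertex on the number line at its outdegree, and choose a matching greedily among the long forward arcs, {\em longest first}. Give every vertex a short interval, and stretch the intervals of the two ends of each chosen arc until they reach each other. A rejected arc is then taken care of by the arc that blocked it, since that arc is at least as long. Each resulting bag is covered by one degree tangle and by one side of each of two matching tangles. So a large bag exhibits an obstacle.

\begin{figure}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Problem & Pilipczuk~\cite{Pil} & This work\\
\hline
Pathwidth approximation & $O(kn^2)$ time, width $7k$ & $O(n^2)$ time, width $5k$\\[0.1cm]
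Pathwidth exact & $2^{O(k\log k)}n^2$ time & $2^{O(k)}n^2$ time\\
\hline
\end{tabular}
\caption{Each algorithm returns a decomposition or correctly reports that the pathwidth exceeds $k$.}
\end{figure}

The two obstacles and the use of outdegrees as positions are due to Pilipczuk, and the constant in Lemma~\ref{lem:degree-tangle} should be credited to~\cite{KKT}. Taking both ends of a greedy matching is the textbook approximation of vertex cover. Our contribution is the observation that one longest-first matching serves all positions at once.

We also give a short proof of a stronger form of the exact algorithm of~\cite{Pil}; see Theorem~\ref{thm:exact}. It searches through {\em full} sets, a device known from exponential-time algorithms for pathwidth~\cite{SV,KKKTT}. The new step is to show that only $2^{O(k)}n$ of them matter.

\vskip 0.15cm

\noindent{\bf Organization.} Section~\ref{sec:prel} fixes notation and records two basic facts, and Section~\ref{sec:obstacles} treats the obstacles. The proof of the main theorem is completed in Section~\ref{sec:approx}. Section~\ref{sec:exact} contains the exact algorithm, and Section~\ref{sec:conclusions} some closing remarks.

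\section{Preliminaries}\label{sec:prel}

\subsection{Notation and basic definitions}

Digraphs have no loops or multiple arcs. A digraph is {\em semi-complete} if any two distinct vertices are joined by an arc in at least one direction. Throughout, $T$ is a semi-complete digraph on a set $V$ of $n\geq 1$ vertices, given by its adjacency matrix, and $k$ is a nonnegative integer. An arc $(u,v)$ has {\em tail} $u$ and {\em head} $v$. We write $d(v)$ for the outdegree of $v$.

For $X\subseteq V$, the set $N^+[X]$ consists of $X$ and all outneighbours of vertices of $X$, and $N^+(X)=N^+[X]\setminus X$. We call $X$ {\em narrow} if $|N^+(X)|\leq k$.

\subsection{Pathwidth}

\begin{definition}\label{def:pw}
A {\em path decomposition} of $T$ is a sequence of subsets of $V$, called {\em bags}, such that
\begin{itemize}
\item[(i)] the bags containing any given vertex form a nonempty interval of the sequence;
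\item[(ii)] for every arc $(u,v)$, the first bag containing $v$ comes no later than the last bag containing $u$.
\end{itemize}
Its {\em width} is the largest size of a bag minus one. The {\em pathwidth} $\pw(T)$ is the least width of a path decomposition of $T$.
\end{definition}

The next lemma is one half of the standard equality between pathwidth and vertex separation number~\cite{Kin,YC}.

\begin{lemma}\label{lem:ordering}
If $\pw(T)\leq k$, then $V$ has an ordering $x_1,\ldots,x_n$ in which every prefix $P_s=\{x_i : i\leq s\}$ is narrow.
\end{lemma}
\begin{proof}
Take a path decomposition of width at most $k$, and order the vertices by the last bag containing them. Let $W$ be the last bag containing $x_s$, and let $v\in N^+(P_s)$. Since $v$ has an inneighbour in $P_s$, its first bag is no later than $W$. Since $v\notin P_s$, its last bag is no earlier than $W$. Hence $N^+(P_s)\subseteq W\setminus\{x_s\}$.
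\end{proof}

We use the notation $P_s$ for every integer $s$, so that $P_s=\emptyset$ for $s\leq 0$ and $P_s=V$ for $s\geq n$.

\subsection{Degrees and narrow sets}

\begin{lemma}\label{lem:degrees}
Let $X$ be narrow. Then $d(v)<|X|+k$ for $v\in X$, and $d(v)\geq |X|$ for $v\notin N^+[X]$.
\end{lemma}
\begin{proof}
The outneighbours of $v\in X$ lie in $N^+[X]\setminus\{v\}$. A vertex $v\notin N^+[X]$ receives no arc from $X$, so by semi-completeness it sends an arc to every vertex of $X$.
\end{proof}

In particular, the prefixes given by Lemma~\ref{lem:ordering} satisfy
\begin{equation}\label{eq:sandwich}
\{v : d(v)<s\}\subseteq N^+[P_s]
\qquad\text{and}\qquad
P_s\subseteq\{v : d(v)<s+k\}
\end{equation}
for every integer $s$. (For $s<0$ and $s>n$ both inclusions are trivial.)

\section{The obstacles}\label{sec:obstacles}

Both definitions in this section come from~\cite{Pil}.

\subsection{Degree tangles}

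\begin{definition}
An {\em $(m,k)$-degree tangle} is a set of at least $m$ vertices whose outdegrees pairwise differ by at most $k$.
\end{definition}

\begin{lemma}\label{lem:degree-tangle}
If $T$ has a $(3k+2,k)$-degree tangle $X$, then $\pw(T)>k$.
\end{lemma}
\begin{proof}
Suppose that $\pw(T)\leq k$, and let $s$ be the least outdegree in $X$. By~\eqref{eq:sandwich}, $X$ is contained in $N^+[P_{s+k+1}]$ and is disjoint from $P_{s-k}$. This gives the contradiction
\[
|X|\leq |P_{s+k+1}\setminus P_{s-k}|+|N^+(P_{s+k+1})|\leq (2k+1)+k.\qedhere
\]
\end{proof}

\subsection{Matching tangles}

\begin{definition}
An {\em $(m,k)$-matching tangle} is a pair $(X,Y)$ of disjoint sets of $m$ vertices each, such that there are $m$ vertex-disjoint arcs from $X$ to $Y$, and $d(y)>d(x)+k$ for all $x\in X$ and $y\in Y$.
\end{definition}

\begin{lemma}\label{lem:matching-tangle}
If $T$ has a $(k+1,k)$-matching tangle $(X,Y)$, then $\pw(T)>k$.
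\end{lemma}
\begin{proof}
Suppose that $\pw(T)\leq k$, and let $s=1+\max_{x\in X}d(x)$. By~\eqref{eq:sandwich}, $X\subseteq N^+[P_s]$ and $Y\cap P_s=\emptyset$. So an arc from $X$ to $Y$ either has its tail in $N^+(P_s)$, or has its tail in $P_s$ and its head in $N^+(P_s)$. But a set of at most $k$ vertices cannot meet $k+1$ vertex-disjoint arcs.
\end{proof}

\section{Algorithms for pathwidth}

For an integer $t$, let
\[
D_t=\{v\in V : t\leq d(v)\leq t+k\}.
\]
Note that $D_t$ is a $(|D_t|,k)$-degree tangle.

\subsection{The approximation algorithm}\label{sec:approx}

\begin{theorem}\label{thm:approx}
Given a semi-complete digraph $T$ on $n$ vertices and integers $k\geq 0$ and $\ell\geq 3k$, one can find in $O(n^2)$ time one of the following:
\begin{itemize}
\item an $(\ell+2,k)$-degree tangle;
\item a $(k+1,k)$-matching tangle;
\item a path decomposition of width at most $\ell+2k$.
\end{itemize}
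Either of the first two outcomes implies that $\pw(T)>k$.
\end{theorem}
\begin{proof}
The final assertion is given by Lemmas~\ref{lem:degree-tangle} and~\ref{lem:matching-tangle}.

\vskip 0.15cm
\noindent{\bf Construction.} The {\em length} of an arc $(u,v)$ is $d(v)-d(u)$, and the arc is {\em long} if its length exceeds $k$. Start with $M=\emptyset$ and go through the long arcs from longest to shortest, breaking ties arbitrarily. Add each arc to $M$ unless $M$ already contains an arc with the same tail or with the same head. Then put
\[
a(v)=\begin{cases} d(w) & \text{if $(w,v)\in M$ for some $w$,}\\ d(v)-k & \text{otherwise,}\end{cases}
\qquad
b(v)=\begin{cases} d(w)-k & \text{if $(v,w)\in M$ for some $w$,}\\ d(v) & \text{otherwise,}\end{cases}
\]
and define the bags
\[
W_t=\{v : a(v)\leq t\leq b(v)\},\qquad t=0,1,\ldots,n-1.
\]
Since the arcs of $M$ are long, we always have $a(v)\leq d(v)-k$ and $b(v)\geq d(v)$.

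\vskip 0.15cm
\noindent{\bf The bags form a path decomposition.} The bags containing $v$ are consecutive and include $W_{d(v)}$. The first has index $\max(0,a(v))$ and the last has index $b(v)\geq 0$. It therefore suffices to check that $a(v)\leq b(u)$ for every arc $(u,v)$.

If the arc is not long, then $a(v)\leq d(v)-k\leq d(u)\leq b(u)$. If it is long, then $M$ contains an arc that is at least as long and has tail $u$ or head $v$.
\begin{itemize}
\item If that arc is $(u,w)$, then $a(v)\leq d(v)-k\leq d(w)-k=b(u)$.
\item If that arc is $(w,v)$, then $a(v)=d(w)\leq d(u)\leq b(u)$.
\end{itemize}

\noindent{\bf A large bag gives a tangle.} Let
\[
M_t=\{(u,v)\in M : d(u)\leq t \text{ and } d(v)>t+k\}.
\]
The arcs of $M_t$ are vertex-disjoint, and the tails and heads of any $k+1$ of them form a $(k+1,k)$-matching tangle. So if $|M_t|\geq k+1$ or $|D_t|\geq\ell+2$ for some $t$, we output the corresponding tangle. Otherwise, consider a vertex $v\in W_t\setminus D_t$.
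\begin{itemize}
\item If $d(v)<t$, then $b(v)\geq t>d(v)$, so $v$ is the tail of an arc of $M_{t-1}$.
\item If $d(v)>t+k$, then $a(v)\leq t<d(v)-k$, so $v$ is the head of an arc of $M_t$.
\end{itemize}
Hence $|W_t|\leq |D_t|+|M_{t-1}|+|M_t|\leq \ell+1+2k$ for every $t$, and we output the decomposition.

\vskip 0.15cm
\noindent{\bf Running time.} The long arcs have integer lengths between $1$ and $n-1$, so bucket sort orders them in $O(n^2)$ time. With two flags per vertex, each arc is processed in constant time. As $|M|\leq n$, each of the sets $D_t$, $M_t$, $W_t$ can be listed in $O(n)$ time, and only $0\leq t<n$ need be considered.
\end{proof}

Running the algorithm with $\ell=3k$ for $k=0,1,2,\ldots$ until it returns a decomposition gives width at most $5\,\pw(T)$.

\subsection{The exact algorithm}\label{sec:exact}

For $X\subseteq V$ let $\cl(X)=\{v : N^+[\{v\}]\subseteq N^+[X]\}$, and call $X$ {\em full} if $\cl(X)=X$. We have $X\subseteq\cl(X)\subseteq N^+[X]$, and $\cl$ preserves inclusion. Any set $Y$ with $X\subseteq Y\subseteq \cl(X)$ satisfies $N^+[Y]=N^+[X]$. Consequently
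\begin{equation}\label{eq:closure}
\text{if $X$ is narrow and $X\subseteq Y\subseteq\cl(X)$, then $Y$ is narrow and $\cl(Y)=\cl(X)$.}
\end{equation}
In particular, if $X$ is narrow then $\cl(X)$ is narrow and full.

\begin{lemma}\label{lem:count}
If $|D_s|\leq 3k+1$, then $T$ has at most $2^{4k+1}$ narrow full sets of size $s$.
\end{lemma}
\begin{proof}
Let $X$ be such a set, and put $Z=N^+(X)$ and $U=X\cup\{v : d(v)<s\}$. By Lemma~\ref{lem:degrees},
\[
U=(X\cap D_s)\cup\{v : d(v)<s\}\qquad\text{and}\qquad X=U\setminus Z.
\]
Thus there are at most $2^{3k+1}$ possibilities for $U$, and $X$ is determined by $U$ and $Z$.

We claim that $Z$ is an inclusion-minimal vertex cover of the arcs from $U$ to $V\setminus U$. It is a cover, since such an arc with its tail outside $Z$ leaves $X$, and so has its head in $Z$. For minimality, every $z\in Z\setminus U$ has an inneighbour in $X=U\setminus Z$. As $X$ is full, every $z\in Z\cap U$ has an outneighbour outside $N^+[X]=U\cup Z$. In both cases we find an arc covered by $z$ alone.

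It is well known that a graph has at most $2^k$ inclusion-minimal vertex covers of size at most $k$; see, e.g.,~\cite{Dam}. Indeed, each of them is obtained from $\emptyset$ by at most $k$ steps that add one of the two ends of the first uncovered edge. So for each $U$ there are at most $2^k$ possibilities for $Z$.
\end{proof}

\begin{theorem}\label{thm:exact}
Given a semi-complete digraph $T$ on $n$ vertices and an integer $k\geq 0$, one can in $O(16^k(k+1)^2n^2)$ time find a path decomposition of width at most $k$, or correctly report that $\pw(T)>k$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:degree-tangle} we may reject unless $|D_s|\leq 3k+1$ for all $s$. Let $H$ be the digraph whose nodes are the narrow full sets, with an arc from $X$ to $\cl(X\cup\{v\})$ whenever $v\notin X$ and $X\cup\{v\}$ is narrow. We claim that $\pw(T)\leq k$ if and only if $H$ has a path from $\emptyset$ to $V$.

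Suppose that $\pw(T)\leq k$. Take the ordering of Lemma~\ref{lem:ordering} and let $C_s=\cl(P_s)$, so that $C_0=\emptyset$ and $C_n=V$. The set $C_{s-1}\cup\{x_s\}$ lies between $P_s$ and $C_s$. By~\eqref{eq:closure}, it is narrow and its closure is $C_s$. Hence either $C_{s-1}=C_s$, or $(C_{s-1},C_s)$ is an arc of $H$.

Conversely, take a path from $\emptyset$ to $V$. For each of its arcs $(X,\cl(X\cup\{v\}))$ in turn, list $v$ and then the other new vertices. By~\eqref{eq:closure}, this gives an ordering $x_1,\ldots,x_n$ whose prefixes $P_s$ are all narrow. The bags $\{x_s\}\cup N^+(P_s)$, for $s=1,\ldots,n$, have size at most $k+1$. The vertex $x_i$ lies in bag $s$ exactly when $x_i\in N^+[P_s]$ and $s\leq i$. So its bags form an interval ending at $i$, and each outneighbour of $x_i$ first appears no later than bag $i$. These bags are thus a path decomposition, computable from the path in $O(n^2)$ time.

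It remains to search $H$ from $\emptyset$. By Lemma~\ref{lem:count} there are $O(16^kn)$ nodes. We store each visited node $X$, together with $N^+[X]$, as bit vectors in a binary trie, so that a lookup costs $O(n)$ time. If $v\notin X$ and $X\cup\{v\}$ is narrow, then Lemma~\ref{lem:degrees}, applied to $X$ and to $X\cup\{v\}$, shows that $v\in N^+(X)\cup D_{|X|}$. This leaves at most $4k+1$ candidates for $v$. For each of them we compute $N^+[X\cup\{v\}]$ and test narrowness in $O(n)$ time. If the test succeeds, we obtain the closure by examining the at most $k$ vertices of $N^+(X\cup\{v\})$, each in $O(n)$ time. Hence each node takes $O((k+1)^2n)$ time.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Theorem~\ref{thm:approx} returns the same objects as the theorem of~\cite{Pil}, for a wider range of parameters. It can therefore be substituted directly into the algorithms for topological containment and immersion given there. We have not revisited the other ingredients of those algorithms, nor the results of~\cite{Pil} on cutwidth.

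The construction in Theorem~\ref{thm:approx} works in any digraph, and semi-completeness is needed only to show that the tangles are obstacles. It would be interesting to know whether a similar greedy argument, with another choice of positions, approximates pathwidth in larger classes of dense digraphs.

\end{document}
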